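\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}

\begin{document}

\title{A short proof of the maximum--variance bounds \\
for discrete log-concave distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bobkov--Marsiglietti--Melbourne bounds on the largest atom of a
discrete log-concave distribution are proved by summing one tail
inequality and expanding a square. The same computation yields the
sharp form of the upper bound and its cases of equality.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
For an integer-valued random variable $X$ with probability function
$f(k) = \P\{X=k\}$, put
$$
M(X) \, = \, \max_{k \in \Z} f(k).
$$
This is the value at zero of L\'evy's concentration function of $X$.
The distribution of $X$ is called (discrete) log-concave if the set
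$\{k : f(k)>0\}$ consists of consecutive integers and $\log f$ has
non-increasing increments on it, that is,
$f(k)^2 \geq f(k-1)f(k+1)$.

Within this class, the variance determines $M(X)$ up to an absolute
factor. This is the main result of Bobkov, Marsiglietti and Melbourne
\cite{B-M-M}, who derive from it bounds on concentration functions and
discrete entropy power inequalities.

\vskip5mm
{\bf Theorem 1.1} (\cite{B-M-M}). {\sl Every discrete log-concave
random variable $X$ satisfies
\begin{equation}
\frac{1}{\sqrt{1 + 12\,\Var(X)}} \, \leq \, M(X) \, \leq \,
\frac{2}{\sqrt{1 + 4\,\Var(X)}}. \tag{1.1}
\end{equation}
If, in addition, $X$ is symmetric about some point, then
\begin{equation}
M(X) \, \leq \, \frac{1}{\sqrt{1 + 2\,\Var(X)}}. \tag{1.2}
\end{equation}
}

\vskip2mm
The lower bound is standard, and the difficulty lies in the upper
bounds. In \cite{B-M-M}, (1.2) is obtained by rearrangement and
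Schur-concavity. The general case is reduced to the symmetric one by
means of Hoggar's theorem on convolutions and a R\'enyi entropy
inequality of Melbourne and Tkocz \cite{M-T}.

Three later proofs give better estimates. Aravinda \cite{A} showed that
$M^2(X)\,(1+\Var(X)) \leq 1$. Jakimiuk, Murawski, Nayar and
S{\l}obodianiuk \cite{J-M-N-S} found the sharp relation
$M^2(X)\,\Var(X) + M(X) \leq 1$, which may be written as
\begin{equation}
M(X) \, \leq \, \frac{2}{1 + \sqrt{1 + 4\,\Var(X)}}. \tag{1.3}
\end{equation}
Both papers pass to extreme points, using discrete degrees of freedom,
and then verify polynomial inequalities. The simplest earlier proof
known to us is that of Gaxiola, Melbourne, Pigno and Pollard
\cite{G-M-P-P}. Using the intermediate value theorem, they select an
asymmetric two-sided geometric law with the same mean and the same
maximum as $X$. They count the crossings of the two probability
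functions to get domination in the convex order, and finally maximize
the variance over the remaining parameter.

The purpose of this note is to prove Theorem 1.1, together with (1.3),
directly from the definition. We need no comparison distribution,
stochastic order or optimization, and we quote no other result. The
general upper bound comes from the following estimate.

\vskip5mm
{\bf Theorem 1.2.} {\sl Let $X$ be discrete log-concave. Given an
integer $m$ with $f(m)>0$, put
$$
a = \frac{\P\{X>m\}}{f(m)}, \qquad b = \frac{\P\{X<m\}}{f(m)}.
$$
Then
\begin{equation}
\Var(X) \, \leq \, a(a+1) + b(b+1). \tag{1.4}
\end{equation}
}

\vskip2mm
Some ingredients of the argument are old. The tail inequality (2.3)
below expresses the monotonicity of the hazard rate, and deriving
moment bounds from this property is classical in reliability theory,
cf.\ \cite{B-P}. The masses on the two sides of a point $m$ have been
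used to bound $\E\,(X-m)^2$ in \cite[Lemma 3.6]{S-H-D} and
\cite[Proposition 6.1]{B-M-M} for densities, and in
\cite[Section 4]{A-A-M} for sequences. However, for geometric laws the
second moment about the mode is asymptotically twice the variance, so
such bounds cannot give (1.1). The step that we have not found elsewhere
is to expand the square about $m+a-b$, after estimating each one-sided
second moment by the corresponding first moment.

These one-sided estimates are the subject of Section 2. Section 3
deduces the variance bounds, and Section 4 completes the proof of
Theorem 1.1. Section 5, which is not needed for the proof, discusses the
cases of equality and the hypotheses.

\vskip5mm
\section{{\bf One-sided Moments}}

\noindent
We write $X_+ = \max(X,0)$ and $X_- = \max(-X,0)$.

\vskip5mm
{\bf Lemma 2.1.} {\sl Let $X$ be discrete log-concave with $f(0)>0$,
and let $a = \P\{X>0\}/f(0)$. Then
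\begin{align}
\E X_+ & \, \leq \, a(a+1)\,f(0), \tag{2.1} \\
\E X_+^2 & \, \leq \, (2a+1)\,\E X_+. \tag{2.2}
\end{align}
}

{\bf Proof.} For $j,k \geq 0$, we have $f(0)f(j+k) \leq f(j)f(k)$.
Indeed, either $f(j+k)=0$, or $\log f$ is finite on $\{0,\dots,j+k\}$,
and its increment from $k$ to $j+k$ is at most its increment from $0$
to $j$. Summation over $j \geq 1$ gives
\begin{equation}
\P\{X>k\} \, \leq \, a f(k), \qquad k \geq 0. \tag{2.3}
\end{equation}
Now sum (2.3) with the weights $1$ and $2k$:
\begin{align*}
\E X_+ & \, = \, \sum_{k \geq 0} \P\{X>k\} \, \leq \,
a\,\P\{X \geq 0\} \, = \, a(a+1)\,f(0), \\
\E\, X_+(X_+ - 1) & \, = \, \sum_{k \geq 0} 2k\,\P\{X>k\} \, \leq \,
2a\,\E X_+. \qquad \qed
\end{align*}

\vskip2mm
The lemma applies to $-X$ as well. In particular, the variance of $X$
is finite.

\vskip5mm
\section{{\bf Upper Bounds on the Variance}}

\noindent
{\bf Proof of Theorem 1.2.} After a shift, $m=0$. Note that
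$(1+a+b)\,f(0) = 1$. Apply (2.2), and then (2.1), to both $X$ and $-X$:
\begin{align*}
\Var(X) & \, \leq \, \E\,\big(X-(a-b)\big)^2 \\
& \, = \, \E X_+^2 + \E X_-^2 - 2(a-b)\,(\E X_+ - \E X_-) + (a-b)^2 \\
& \, \leq \, (2b+1)\,\E X_+ + (2a+1)\,\E X_- + (a-b)^2 \\
& \, \leq \, \frac{(2b+1)\,a(a+1) + (2a+1)\,b(b+1)}{1+a+b} + (a-b)^2.
\end{align*}
The numerator equals $(1+a+b)(a+b+2ab)$, so the last line is
$a+b+a^2+b^2$.
\qed

\vskip5mm
A center of symmetry of $X$ is either an integer or a half-integer.
One computation covers both possibilities.

\vskip5mm
{\bf Proposition 3.1.} {\sl If $X$ is discrete log-concave and
symmetric about a point, then $1 + 2\,\Var(X) \leq M(X)^{-2}$.}

\vskip5mm
{\bf Proof.} After an integer shift, the center is $-\ep/2$ with
$\ep \in \{0,1\}$, so that $f(k) = f(-\ep-k)$. Since $0$ lies between
any mode and its mirror image, log-concavity gives $f(0) = M(X)$. With
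$a$ as in Lemma 2.1, the symmetry yields
$$
1 \, = \, 2\,\P\{X>0\} + (1+\ep)\,f(0) \, = \, (2a+1+\ep)\,f(0).
$$
The function $k(k+\ep) = (k+\ep/2)^2 - \ep^2/4$ has the same symmetry
as $f$ and vanishes at $0$ and $-\ep$. Hence, by (2.2) and (2.1),
$$
\Var(X) - \frac{\ep^2}{4} \, = \, 2\,\E\,X_+(X_+ + \ep) \, \leq \,
2\,(2a+1+\ep)\,\E X_+ \, \leq \, 2a(a+1).
$$
Therefore
$$
1 + 2\,\Var(X) \, \leq \, (2a+1)^2 + \frac{\ep^2}{2} \, \leq \,
(2a+1+\ep)^2 \, = \, M(X)^{-2}. \qquad \qed
$$

\vskip5mm
\section{{\bf Proof of Theorem 1.1}}

\noindent
Write $M = M(X)$. The inequality (1.2) is Proposition 3.1. Next, take a
mode as $m$ in Theorem 1.2, so that $1+a+b = 1/M$. Then
\begin{equation}
1 + 4\,\Var(X) \, \leq \, (1+2a+2b)^2 - 8ab \, \leq \,
\Big(\frac{2}{M} - 1\Big)^2. \tag{4.1}
\end{equation}
This is (1.3), which implies the upper bound in (1.1).

For the lower bound we repeat the usual smoothing argument, as in
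\cite[Sections 2--3]{B-M-M}. Let $U$ be uniform on
$(-\frac12,\frac12)$ and independent of $X$. The density of
$Z = X - \E X + U$ does not exceed $M$, so $\P\{|Z|>t\} \geq 1-2Mt$.
Thus
$$
\Var(X) + \frac{1}{12} \, = \, \E Z^2 \, = \,
\int_0^\infty 2t\,\P\{|Z|>t\}\,dt \, \geq \,
\int_0^{1/(2M)} 2t\,(1-2Mt)\,dt \, = \, \frac{1}{12M^2}. \qquad \qed
$$

\vskip5mm
\section{{\bf Remarks on Extremal Distributions}}

\noindent
Suppose that (1.4) is an equality, with $m=0$. Then so is (2.1) for
both $X$ and $-X$, and hence so is (2.3) for every $k \geq 0$.
Subtracting consecutive equations, we get $(a+1)f(k+1) = af(k)$, and
similarly on the negative side. That is,
\begin{equation}
f(k) = f(0)\,\Big(\frac{a}{a+1}\Big)^k, \qquad
f(-k) = f(0)\,\Big(\frac{b}{b+1}\Big)^k, \qquad k \geq 1. \tag{5.1}
\end{equation}
Conversely, for the law (5.1) both inequalities of Lemma 2.1 are
equalities on each side, and
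$$
\E X \, = \, f(0)\,\big(a(a+1) - b(b+1)\big) \, = \, a-b.
$$
So equality holds in (1.4). This also explains the choice of the point
$a-b$ in Section 3.

In view of (4.1), equality in (1.3) requires in addition that $ab=0$.
It therefore holds exactly for the geometric laws (point masses
included), up to shift and reflection, as was shown in \cite{G-M-P-P}.
Equality in (1.2) requires $\ep=0$, and it holds exactly for the shifts
of the laws (5.1) with $a=b$.

The laws (5.1) are also the extremizers of the inequality
$$
2\,\Var(X) \, \leq \, f(m)^{-2} - 1 + (\E X - m)^2
$$
from \cite[Theorem 1.3]{G-M-P-P}. The bound (1.4) can be put in the
same form, with $a-b$ in place of $\E X - m$. We do not recover that
inequality, nor the comparison of general convex functionals obtained
there.

Finally, the proof of Theorem 1.2 uses log-concavity only through
(2.3), applied to $X-m$ and $m-X$. Consequently, (1.3) and (1.4) remain
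true whenever $f$ is supported on an interval on which
$\P\{X>k\}/f(k)$ is non-increasing and $\P\{X<k\}/f(k)$ is
non-decreasing. The sequence $\frac18\,(1,2,2,3)$ has these properties
without being log-concave.

\end{document}
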